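\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{add}[theorem]{Addendum}
\newtheorem*{thma}{Theorem~A}
\newtheorem*{thmb}{Theorem~B}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CP}{{\mathbb{CP}}{}^{2}}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^{2}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\x}{\times}
\newcommand{\wh}{\widehat}
\newcommand{\step}[1]{\smallskip\noindent\underline{#1}:}

\begin{document}

\title[Exotic $4$--manifolds with signature zero and prescribed classes]{Exotic $4$--manifolds with signature zero and prescribed canonical and symplectic classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be $\#_k(S^2\x S^2)$ or $\#_k(\CP\,\#\,\CPb)$, with $k\geq 3$. We show that the canonical class of every almost complex structure on $X$ is realized, up to homeomorphism, by infinitely many distinct irreducible symplectic $4$--manifolds. On each of them a generic symplectic class can be prescribed as well, subject only to two necessary inequalities. The examples are obtained by torus surgeries from models that we build by inserting handles along two tori in a flat $4$--manifold.
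\end{abstract}

\maketitle

\section{Introduction}

A symplectic structure singles out two cohomology classes on the underlying topological $4$--manifold: its canonical class and the class of the form. We ask which classes occur on simply connected $4$--manifolds with signature zero, when the smooth structure is allowed to vary.

Throughout, $X$ is $\#_k(S^2\x S^2)$ or $\#_k(\CP\,\#\,\CPb)$, with $k\geq 3$. Call $K\in H^2(X;\Z)$ \emph{admissible} if it is the canonical class of an almost complex structure on $X$. By Wu's theorem, this means that $K$ is characteristic and $K^2=4k+4$. Such classes exist exactly when $k$ is odd. We say that a smooth $4$--manifold $Z$ \emph{realizes} $K$ if there are a symplectic form $\omega$ on $Z$ and an orientation-preserving homeomorphism $\varphi\colon Z\to X$ such that $\varphi^*K$ is the canonical class of $\omega$. If in addition $\varphi^*\xi=[\omega]$ for a given $\xi\in H^2(X;\R)$, then $Z$ realizes the pair $(K,\xi)$.

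\begin{thma}
For every odd $k\geq 3$, every admissible class $K$ on $\#_k(S^2\x S^2)$ or $\#_k(\CP\,\#\,\CPb)$ is realized by infinitely many pairwise non-diffeomorphic, irreducible, minimal symplectic $4$--manifolds.
\end{thma}

Up to homeomorphisms of $X$, an admissible class is determined by its divisibility $d$. In these terms, Theorem~A says that, for $k\geq3$, a simply connected symplectic $4$--manifold with $b_2^+=b_2^-=k$ and canonical class of divisibility $d$ exists if and only if
\[
k+1=2e^2m \quad\text{for some } e,m\geq 1, \quad\text{where either } d=2e, \text{ or } d=e \text{ is odd}.
\]

If $(K,\xi)$ is realized, then $\xi^2>0$, and $K\cdot\xi>0$ by Taubes \cite{Taubes}. Let $K^\perp\subset H^2(X;\Z)$ be the orthogonal complement of $K$, and call $\xi$ \emph{generic} if the group of periods $\xi\cdot K^\perp$ is dense in $\R$. The non-generic classes form a countable union of $2$--planes in the $2k$--dimensional space $H^2(X;\R)$.

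\begin{thmb}
The manifolds $Z$ in Theorem~A can be chosen so that, for generic $\xi$, each of them realizes $(K,\xi)$ if and only if $\xi^2>0$ and $K\cdot\xi>0$. More precisely, for each $Z$ and each $\rho>0$ there is an $\epsilon>0$ such that $Z$ realizes $(K,\xi)$ whenever $K\cdot\xi=1$, $\xi^2\geq\rho$, and $0<\xi\cdot v\leq\epsilon$ for some $v\in K^\perp$.
\end{thmb}

Exotic symplectic copies of $X$ were first found by J.~Park for large $k$; see \cite{Park}. Our starting point is the theorem of Baykur and Hamada \cite[Theorem~A]{BH}, which gives them for all odd $k\geq 9$ in the non-spin case and all odd $k\geq 11$ in the spin case. Baykur \cite{BaykurSmall} has since produced infinitely many for every odd $k\geq 3$; see also \cite{APY}. Examples with $k=1$ are announced in \cite{Pencils}. These results realize the homeomorphism types, whereas Theorems~A and~B also prescribe the classes. For instance, the symplectic manifolds of \cite[Theorem~A]{BH} contain a symplectic genus--$2$ surface of square zero, and so have $d\leq 2$. When $(k+1)/2$ is square-free there is only one admissible class up to homeomorphism, and Theorem~A, though not Theorem~B, follows from \cite{BaykurSmall}. The geography problem with divisible canonical class was studied by Hamilton \cite{Hamilton}, mainly in negative signature.

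Our proof uses none of the earlier signature zero examples. As in the reverse engineering of \cite{FPS} and in \cite{BH}, we perform Luttinger surgeries in a model manifold. Baykur has stressed that the simplest such models stay aspherical under surgery, and that one needs an extra commutation relation to get started \cite{BaykurFake,BaykurSmall}. In our models it comes from a triangle formed by three symplectic sheets. The triangle makes three free groups commute pairwise, much as in the surfaces of Dimca, Papadima and Suciu \cite{DPS}, and this makes the fundamental group calculation short. Models whose canonical class is as divisible as the intersection form allows are then no harder to treat than the others.

We do not settle the realization problem for all non-generic $\xi$; see Remark~\ref{rk:open}.

\section{Preliminary results}

\noindent\textit{\underline{Conventions}:} Manifolds are oriented, and we identify $H_2$ with $H^2$ on a closed $4$--manifold. We write $\chi$, $\sigma$ and $K_Z$ for the Euler characteristic, the signature and the canonical class, $\nu L$ for a tubular neighborhood of $L$, and $H$ for the hyperbolic plane lattice. Paths are composed from left to right, and $[g,h]=ghg^{-1}h^{-1}$. By Freedman \cite{Freedman}, every isometry between the intersection forms of two closed simply connected smooth $4$--manifolds is induced by a homeomorphism.

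\subsection{Admissible classes} \

\begin{lemma}\label{lem:admissible}
Let $K$ be admissible with divisibility $d$. Then $k+1=2e^2m$ for some $e,m\geq 1$, where $d=2e$ if $X$ is spin, and $d=e$ is odd otherwise. Any two admissible classes with the same divisibility differ by an isometry. The lattice $K^\perp$ is even and has $H\oplus H$ as an orthogonal summand.
\end{lemma}

\begin{proof}
Write $K=dA$. If $X$ is spin, then $d=2e$ is even and $A^2=2m$. Otherwise $d=e$ is odd and $A$ is characteristic, so $A^2=8m$ because $\sigma(X)=0$. In both cases $4k+4=8e^2m$. By Wall \cite{Wall}, since $b_2^\pm\geq 2$, the isometry group is transitive on primitive vectors of a given square and type (characteristic or not). So we may assume that $A$ lies in the first summand of $H\oplus(k-1)H$ or of $(\langle1\rangle\oplus\langle-1\rangle)\oplus(k-1)H$, with coordinates $(1,m)$ or $(2m+1,2m-1)$, respectively. Finally, $K^\perp$ is even because $K$ is characteristic.
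\end{proof}

Put $M=K^\perp$. Call $v\in M$ \emph{special} if $v^2=0$ and $v\cdot M=\Z$. For a special $v$ and any $w\in M$ orthogonal to it, the Eichler transvection
\[
E_{v,w}(x)=x+(x\cdot v)\,w-(x\cdot w)\,v-\tfrac12 w^2(x\cdot v)\,v
\]
is an isometry of $H^2(X;\Z)$ fixing $K$. Since $M$ is even and contains $H\oplus H$, Eichler's criterion \cite[Proposition~3.3]{GHS} says that the group generated by these transvections is transitive on special vectors. In particular, every special $v$ is part of a splitting
\begin{equation}\label{eq:split}
M=\langle v,v^\vee\rangle\oplus\langle u,u^\vee\rangle\oplus M_0
\end{equation}
in which the first two summands are copies of $H$ with standard bases.

\begin{lemma}\label{lem:small}
If a real class $\xi$ takes a value in $(0,\epsilon]$ on $M$, then it does so on a special vector.
\end{lemma}

\begin{proof}
In \eqref{eq:split}, the lattice $M'=\langle u,u^\vee\rangle\oplus M_0$ is generated by the special vectors $u$ and $u^\vee+w-\frac12w^2u$, for $w\in M_0$. Each of them remains special when we add a multiple of $v$. In particular, special vectors generate $M$, so $\xi$ takes positive values on some of them. Let $\mu$ be the infimum of these values. If $\mu=0$, we are done.

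Otherwise, take a special $v$ with $0<t:=\xi\cdot v<2\mu$, and a splitting \eqref{eq:split}. For each of the above generators $g$ of $M'$ there is a $j\in\Z$ with $|\xi\cdot(g+jv)|\leq t/2<\mu$, so this value is zero. Hence $\xi$ takes values in $t\Z$ on $M\cap v^\perp=\Z v\oplus M'$. It follows that $v_1=u+jv$ has $\xi\cdot v_1=t$ for some $j$. The same argument applies to $v_1$, and $v^\vee-ju^\vee$ is orthogonal to $v_1$. Therefore $\xi\cdot v^\vee\in t\Z$ as well. So $\xi\cdot M=t\Z$, and $t\leq\epsilon$.
\end{proof}

\subsection{Surgeries along Lagrangian tori}\label{sec:tori} \

Let $L$ be a Lagrangian torus with meridian $\mu$, and let $\lambda$ be the Lagrangian push-off of a non-separating curve on $L$. The Luttinger surgery along this curve with coefficient $r$ reglues $\nu L$ so that $\mu\lambda^r$ bounds the new meridian disk. The result is symplectic, with the same form outside $\nu L$ and the same $\chi$ and $\sigma$ \cite{ADK}. Minimality is preserved \cite{HoLi}.

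The neighborhood $\nu L$ is fibered by Lagrangian tori, whose tangent planes determine a trivialization $\kappa$ of the canonical bundle over $\nu L$. The regluing preserves this fibration, so the trivializations before and after the surgery agree on $\partial\nu L$; cf.\ \cite[Section~2]{ADK}. If a section $\Omega$ of the canonical bundle has no zeros on $\nu L$, we call the degree of $\Omega/\kappa$ along a curve on $L$ the \emph{phase} of that curve. When the surgery curve has phase zero, $\Omega$ extends without zeros over the reglued neighborhood.

Suppose now that $Z$ is closed and $Z\setminus L$ is simply connected. Let $Z_J$ be the result of knot surgery \cite{FS} along $L$ with a knot $J$. It is simply connected, and we identify the intersection forms of $Z_J$ and $Z$ by collapsing the knot exterior onto a solid torus.

\begin{lemma}\label{lem:knot}
Let $(Z,\omega)$ and $L$ be as above, and fix either orientation of $L$. There is a neighborhood $U$ of $[\omega]$ in $H^2(Z;\R)$ with the following property. If $J$ is a fibered knot of genus $g\geq1$, if $\zeta\in U$ has $\zeta\cdot L>0$, and if $N>0$, then $Z_J$ has a symplectic form with class $\zeta+NL$ and canonical class $K_Z+2gL$. If $Z$ is minimal, so is $Z_J$.
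\end{lemma}

\begin{proof}
As in \cite[Lemma~1.6]{Gompf}, represent a basis of $H^2(Z;\R)$ by closed forms that restrict on $L$ to constant multiples of an area form. Adding small combinations of them to $\omega$, we represent every $\zeta$ near $[\omega]$ by a symplectic form, for which $L$ is symplectic when $\zeta\cdot L>0$.

The manifold $Z_J$ is the symplectic sum of $Z$ and $S^1\x S^3_0(J)$, where the latter is a surface bundle over a torus and is summed along a section. The sum has canonical class $K_Z+2gL$ \cite{FS}, and it is minimal if $Z$ is \cite{Usher}. Its symplectic class agrees with $\zeta$ on the image of $H_2(Z\setminus L)$, which is $L^\perp$. So it equals $\zeta+N_0L$ for some $N_0\in\R$. By shrinking the fibers, we can make the volume of $S^1\x S^3_0(J)$ arbitrarily small while keeping the area of the section. Since $(\zeta+N_0L)^2=\zeta^2+2N_0\,\zeta\cdot L$, we can thus arrange $N_0<N$.

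A parallel copy of $L$ in $Z_J$ is a symplectic surface of square zero. We \emph{inflate} along it: we add the pull-back of a non-negative compactly supported $2$--form on its normal disk, of total area $N-N_0$. This is a deformation through symplectic forms, and it ends in the class $\zeta+NL$.
\end{proof}

\subsection{Inserting handles along immersed tori}\label{sec:insert} \

The following is a normal crossing version of the symplectic sum with a product of surfaces; cf.\ \cite{Gompf,McDuffSymington}.

Let $Y$ be a closed connected symplectic $4$--manifold with $K_Y=0$. Let $C_1,\dots,C_r$ be symplectically immersed tori whose union has only positive transverse double points, called \emph{nodes}. Their normal bundles are trivial, since $K_Y=0$. Choose framings. After an isotopy, the two branches at each node are symplectically orthogonal \cite[Lemma~2.3]{Gompf}. By the symplectic neighborhood theorem, the union then has a neighborhood that is a plumbing of the products $C_i\x D$, with product forms and the chosen framings. Here $D$ is a small disk. Each preimage of a node has a neighborhood in $C_i$ identified with $D$, its \emph{node disk}, and the two copies of $D\x D$ at a node are identified by switching the factors. Let $C_i^\circ$ be $C_i$ minus the open node disks, and let $Y^\circ$ be $Y$ minus the open plumbing.

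Given $h_i\geq1$, let $\wh D_i$ be the surface obtained by adding $h_i$ handles in the interior of $D$, with an area form that is unchanged near $\partial D$. Make two replacements:
\begin{itemize}
\item replace $C_i^\circ\x D$ by $C_i^\circ\x\wh D_i$;
\item at a node of $C_i$ and $C_j$, where possibly $i=j$, replace $D\x D$ by the \emph{corner} $\wh D_i\x\wh D_j$.
\end{itemize}
With the product forms on these pieces, we get a closed symplectic $4$--manifold $\wh Y$. It is the union of $Y^\circ$ and a plumbing of products $\wh C_i\x\wh D_i$, where $\wh C_i$ is $C_i$ with each node disk replaced by the appropriate $\wh D_j$. Collapsing the handles gives a degree one map $f\colon\wh Y\to Y$.

Fix a geometric symplectic basis of curves on each $\wh D_i$. We call these curves and their parallel copies \emph{standard}, and we call their copies in a fiber $\{z\}\x\wh D_i$ \emph{fiber curves}. A \emph{standard torus} is either a product of two standard curves in a corner, or a product $c\x c'\subset C_i^\circ\x\wh D_i$ with $c$ non-separating and $c'$ standard. Standard tori are Lagrangian, and their Lagrangian framing is the product framing.

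\begin{proposition}\label{prop:insert}
Let $C=\sum h_i[C_i]$.
\begin{enumerate}[\rm(a)]
\item $K_{\wh Y}=2f^*C$, \ $\chi(\wh Y)=\chi(Y)+2C^2$, \ and \ $\sigma(\wh Y)=\sigma(Y)$.
\item The quotient of $\pi_1(\wh Y)$ by the normal closure of the fiber curves is $\pi_1(Y)$. The $2\sum h_i$ classes of the fiber curves are linearly independent in $H_1(\wh Y)$.
\item Given classes $W_i\in H^1(C_i;\Z)$, the framings can be chosen so that the canonical bundle of $\wh Y$ has a section $\wh\Omega$ with these properties. It vanishes only along surfaces disjoint from the standard tori, and with even multiplicities. On a standard torus, a standard factor has phase zero, and a factor $c\subset C_i^\circ$ has phase $W_i(c)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose a compatible almost complex structure on $Y$ that is a product on each $C_i\x D$, and a nowhere zero $(2,0)$--form $\Omega$. After a homotopy, first over the bidisks and then over the $C_i^\circ\x D$, we have $\Omega=\vartheta_i\wedge dz$ on $C_i\x D$. Here $\vartheta_i$ is a nowhere zero $(1,0)$--form on $C_i$, equal to $\pm dz$ on the node disks. Comparing $\vartheta_i$ with a translation invariant form gives a class in $H^1(C_i;\Z)$. Its value on a non-separating curve $c$ is the winding number of $\vartheta_i(\dot c)$. Changing the framing multiplies $\vartheta_i$ by an arbitrary map to $S^1$, so we can make this class equal to $W_i$.

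On $\wh D_i$ choose a smooth $(1,0)$--form $\theta_i$ that equals $dz$ near the boundary and has a single zero $z_i$, away from the standard curves. The zero has index $\chi(D)-\chi(\wh D_i)=2h_i$. After multiplying by a map to $S^1$ that is constant near the boundary, $\theta_i$ has winding number zero along all standard curves. Define $\wh\Omega$ to be $\Omega$ on $Y^\circ$, to be $\vartheta_i\wedge\theta_i$ on $C_i^\circ\x\wh D_i$, and to be $\pm\theta_i\wedge\theta_j$ on the corners. On a product torus, the phase of a factor is the corresponding winding number. This proves (c).

For any framings, this construction gives $K_{\wh Y}=\sum 2h_i[\wh C_i\x\{z_i\}]$. This class is $2f^*C$, because $f$ pulls the Thom class of $C_i\x D$ back to that of $\wh C_i\x\wh D_i$. The fibers of $f$ have Euler characteristic $1-2h_i$ over the smooth points of $C_i$ and $(1-2h_i)(1-2h_j)$ over the nodes, and they are points elsewhere. As $\chi(C_i)=0$, we get $\chi(\wh Y)=\chi(Y)+4\sum h_ih_j$, where the sum is over the nodes. This equals $\chi(Y)+2C^2$. The identity $K^2=2\chi+3\sigma$ then gives the signature, which proves (a).

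By the Seifert--van Kampen theorem, $\pi_1(\wh Y)$ is generated by $\pi_1(Y^\circ)$ and the groups $\pi_1(\wh D_i)$. Killing the latter kills the meridians $\partial\wh D_i$ of the $C_i$. So $\pi_1(Y)$ surjects onto the quotient, and $f_*$ is a left inverse. Lastly, the closed immersed hypersurfaces $\wh C_i\x c'$, with $c'$ standard, pair non-degenerately with the fiber curves. This proves (b).
\end{proof}

\section{Signature zero models with divisible canonical class}

Fix $e,m\geq1$ with $em\geq2$, and put $k=2e^2m-1$. By Lemma~\ref{lem:admissible}, these are exactly the parameters that occur for $k\geq 3$.

\subsection{Two tori in a flat $4$--manifold} \

Give $T^4=(\R/3\Z)\x(\R/\Z)^3$ the coordinates $(t,x_1,x_2,x_3)$ and the symplectic form
\[
dt\wedge(dx_1+dx_2+dx_3)-(dx_1\wedge dx_2+dx_2\wedge dx_3+dx_3\wedge dx_1).
\]
It induces the orientation $-dt\wedge dx_1\wedge dx_2\wedge dx_3$. The map
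\[
\phi(t,x_1,x_2,x_3)=(t+1,x_3,x_1,x_2)
\]
generates a free symplectic action of $\Z/3$. Let $Y$ be the quotient, which is the mapping torus of the cyclic permutation of $T^3$. The group $\pi_1(Y)=\Z^3\rtimes\Z$ is normally generated by the $t$--circle and the $x_1$--circle through the origin, and these form a basis of $H_1(Y)=\Z^2$. Since $\chi(Y)=0$, we have $H^2(Y;\Z)=\Z^2$. Also $\sigma(Y)=0$, and $K_Y$ is torsion, hence zero.

Choose $-1<t_1<\dots<t_e=0$. Choose a smooth function $\tau\colon\R\to\R$ with $\tau'>0$, $\tau(0)=0$ and $\tau(t+3)=\tau(t)+e$, which takes integer values exactly at the points $t_j+3\Z$. Note that $0<\tau<1$ on $(0,2]$. Consider the tori
\begin{align*}
\widetilde T&=\{x_2=\tau(t),\ x_3=0\}, & \phi\widetilde T&=\{x_3=\tau(t-1),\ x_1=0\},\\
\phi^2\widetilde T&=\{x_1=\tau(t-2),\ x_2=0\}, & \widetilde P&=\{x_1=x_2=x_3\}.
\end{align*}
Let $T$ be the torus $\widetilde T$, immersed in $Y$, and let $P=\widetilde P/\phi$, which is embedded in $Y$. We use $(t,x_1)$ as coordinates on both. The symplectic form restricts to $(1+\tau')\,dt\wedge dx_1$ on $T$ and to $3\,dt\wedge dx_1$ on $P$, so both tori are symplectic.

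The torus $\widetilde T$ meets $\widetilde P$ once at each time $t_j$, and it meets $\phi\widetilde T$ once at each time $t_j+1$. All other intersections among the four tori are images of these under $\phi$ and $\phi^2$. The times $t_j$, $t_j+1$, $t_j+2$ are distinct modulo $3$, so there are no triple points. The two kinds of intersections have the frames
\[
(\partial_t+\tau'\partial_2,\ \partial_1,\ \partial_t,\ \partial_1+\partial_2+\partial_3)
\quad\text{and}\quad
(\partial_t+\tau'\partial_2,\ \partial_1,\ \partial_t+\tau'(t_j)\partial_3,\ \partial_2).
\]
The orientation form takes the value $\tau'(t_j)>0$ on both. Thus $T$ has $e$ self-intersections and meets $P$ in $e$ points, and all these nodes are transverse and positive.

We have $P^2=0$, $T\cdot P=e$ and $T^2=2e$. Let $Q$ be the class $T-P$ in the case $e=1$. Then $P,Q$ is a standard basis of $H_2(Y)=H$, and for general $e$ the intersection numbers force
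\begin{equation}\label{eq:classT}
T=P+eQ.
\end{equation}

On $T$, the preimages of the nodes are the points $(t_j,0)$, $(t_j+1,0)$ and $(t_j,\tau(t_j+1))$. They lie in the rectangle $R=[t_1,1]\x[0,\tau(1)]$. The curves
\[
u=\{t=\tfrac32\}, \qquad w=\{x_1=\tfrac12(1+\tau(1))\}
\]
on $T$ meet once and miss $R$. On $P$, the nodes lie on the circle $\{x_1=0\}$. Let $v,v'\subset P$ be two other circles on which $x_1$ is constant. Then $u$ and $v'$ normally generate $\pi_1(Y)$ and form a basis of $H_1(Y)$.

Our \emph{model} $\wh Y$ is obtained from $(Y,T\cup P)$ as in Section~\ref{sec:insert}, with a surface $\wh D_T$ of genus $1$ along $T$ and a surface $\wh D_P$ of genus $h=em-1$ along $P$. By \eqref{eq:classT}, $C=T+hP=e(mP+Q)$. So Proposition~\ref{prop:insert}(a) gives
\begin{equation}\label{eq:model}
K_{\wh Y}=2e\,f^*(mP+Q),\qquad \chi(\wh Y)=4e^2m=2k+2,\qquad \sigma(\wh Y)=0.
\end{equation}
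Using Proposition~\ref{prop:insert}(c), we choose the framings so that $u$ and $v'$ have phase $0$, and $w$ has phase $1$.

\subsection{The triangle} \

Fix a point $*\in\partial D$. For a node $p$, let $o_p\in Y^\circ$ be the point $(*,*)$ of its bidisk.

\begin{lemma}\label{lem:triangle}
There are a self-intersection $p$ of $T$, points $q,q'\in T\cap P$, which may coincide, and paths $\lambda_i=\ell_i\x\{*\}$ in $Y^\circ$, for $i=1,2,3$, such that:
\begin{enumerate}[\rm(a)]
\item $\lambda_1$ runs from $o_p$ to $o_{q'}$, $\lambda_2$ from $o_p$ to $o_q$, and $\lambda_3$ from $o_q$ to $o_{q'}$;
\item $\ell_1$ and $\ell_2$ lie in $T^\circ\setminus(u\cup w)$ and start on different branches at $p$, while $\ell_3$ lies in $P^\circ\setminus(v\cup v')$;
\item $\lambda_1$ is homotopic to $\lambda_2\lambda_3$ in $Y^\circ$, relative to the endpoints.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the curvilinear triangle
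\[
\Delta=\{(t,0,x_2,0)\ :\ 0\leq t\leq t_1+1,\ \ 0\leq x_2\leq\tau(t)\}\subset T^4.
\]
From the equations of the tori, $\Delta$ meets $\widetilde T$ exactly in the side $x_2=\tau(t)$, it meets $\phi\widetilde T$ exactly in the side $t=t_1+1$, and it meets $\widetilde P$ exactly in the side $x_2=0$. It misses $\phi^2\widetilde T$, because $\tau(t-2)\notin\Z$ for $0\leq t\leq1$. Number the sides $1,2,3$ in this order. Let $p$, $q$, $q'$ be the images in $Y$ of the vertices opposite to sides $3$, $1$, $2$, respectively. Sides $1$ and $2$ give arcs in $R\subset T$, and side $3$ gives a path in $\{x_1=0\}\subset P$. We carry $\Delta$ along the isotopy that makes the nodes orthogonal.

Lift the plumbing to $T^4$. If $D$ is small, $\partial\Delta$ has a neighborhood that is a cyclic chain of three bidisks and three tubes $S_i\x D$, where $S_i$ is a thin strip along side $i$. Push $\partial\Delta$ slightly into $\Delta$. We get a loop that goes once around the chain, misses the four tori, and is null-homotopic in their complement.

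With the tori removed, each tube retracts to a circle in an adjacent bidisk. So our loop is homotopic to a concatenation of three paths $\ell_i\x\{*\}$ along the tubes, with a loop in the punctured bidisk inserted at each vertex. The fundamental group of a punctured bidisk is generated by the commuting loops $\partial D\x\{*\}$ and $\{*\}\x\partial D$. These are the boundaries of the node disks on the two branches, so we can absorb their powers into the adjacent paths $\ell_i$. The lemma follows by projecting to $Y$, since $Y\setminus(T\cup P)$ deformation retracts to $Y^\circ$.
\end{proof}

\section{Exotic symplectic $4$--manifolds with prescribed classes}

We first kill the fundamental group of the model, and then check that the divisibility of the canonical class survives. Two Lagrangian tori are left over. One of them changes the parity of the intersection form. The other provides both the infinite families and the symplectic classes.

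\subsection{Killing the fundamental group} \

Topologically, identify $\wh D_T$ with $(\R^2/\Z^2)\setminus(\frac34,1)^2$, with $*$ at the origin. Let $\alpha$ and $\beta$ be the horizontal and vertical loops based at $*$. The standard curves $a$ and $b$ are horizontal and vertical circles whose constant coordinate lies in $(0,\frac12)$. Thus $\alpha$ misses every copy of $a$ and meets every copy of $b$ once, and the reverse holds for $\beta$.

Let $c_1,d_1,\dots,c_h,d_h$ be the standard curves on $\wh D_P$. Choose loops $\gamma$ and $\delta$ at $*$, freely homotopic to $c_1$ and $d_1$. We take $\gamma$ to meet each copy of $d_1$ once, $\delta$ to meet each copy of $c_1$ once, and both to miss all other standard curves.

Order the factors of the corner $\wh D_T\x\wh D_T$ at $p$ so that the $i$--th factor is the fiber over the branch on which $\ell_i$ starts. Write the corners at $q$ and $q'$ as $\wh D_T\x\wh D_P$. Let $Z$ be the result of Luttinger surgeries with coefficient $1$ on the following $2h+4$ standard tori in $\wh Y$.
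\[
\begin{array}{l|l|l}
\text{piece} & \text{torus} & \text{surgery curve}\\ \hline
\text{corner at } p & b\x b & \text{the first factor } b\\
\text{corner at } q & a\x d_1 & a\\
 & a\x c_j \quad (1\leq j\leq h) & c_j\\
 & a\x d_j \quad (2\leq j\leq h) & d_j\\
T^\circ\x\wh D_T & u\x a & u\\
P^\circ\x\wh D_P & v\x d_1 & d_1\\
 & v'\x c_1 & v'
\end{array}
\]
We keep two more standard tori in reserve:
\[
L=a\x b \ \text{ in the corner at } p, \qquad L'=w\x a \ \text{ in } T^\circ\x\wh D_T.
\]
Each occurrence of $a$ or $b$ stands for a different parallel copy, so all these tori are disjoint. Let $\mathcal L$ be their union, including $L$ and $L'$.

\begin{proposition}\label{prop:pi1}
The group $G=\pi_1(Z\setminus(L\cup L'))$ is trivial.
\end{proposition}

\begin{proof}
The group $G$ is the quotient of $\pi_1(\wh Y\setminus\mathcal L)$ by the surgery relations $\mu\lambda=1$. We use two facts throughout. If a product of two loops misses $\mathcal L$, then the loops commute. If it meets $\mathcal L$ transversely in one point, then their commutator is a meridian.

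\step{Step 1. The relation from the triangle}
Base $G$ at $o_p$. In the corner at $p$, put $\alpha_1=\alpha\x\{*\}$, $\alpha_2=\{*\}\x\alpha$ and $\beta_2=\{*\}\x\beta$. By Lemma~\ref{lem:triangle}(b), the annuli $\ell_1\x\alpha$, $\ell_2\x\alpha$, $\ell_2\x\beta$ and $\ell_3\x\gamma$ miss $\mathcal L$. So $\alpha_1$ equals the loop $\alpha$ of the corner at $q'$, based along $\lambda_1$. Likewise, $\alpha_2$ and $\beta_2$ equal the loops $\alpha$ and $\beta$ of the corner at $q$, based along $\lambda_2$. By Lemma~\ref{lem:triangle}(c), the loop $\gamma$ at $q$, based along $\lambda_2$, equals the loop $\gamma$ at $q'$, based along $\lambda_1$. We denote this element by $\gamma$ too.

The torus $\alpha\x\beta$ at $p$ misses $\mathcal L$. So does the torus $\alpha\x\gamma$ at $q'$, whether or not $q'=q$. Hence
\begin{equation}\label{eq:commute}
[\alpha_1,\beta_2]=[\alpha_1,\gamma]=1.
\end{equation}

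The torus $\beta\x\gamma$ at $q$ meets $\mathcal L$ in a single point, which lies on $a\x d_1$. Approach this point from $o_q$ as follows. First move the second coordinate along $\gamma$ until it reaches $d_1$. Then move the first coordinate along $\beta$, stopping just before $a$. The meridian based along this path is $[\beta_2,\gamma]^{\pm1}$. The horizontal circles through the points of the path sweep out an annulus from $\alpha$ to the Lagrangian push-off of $a$. This annulus misses $\mathcal L$: on its first part because $\alpha$ misses all copies of $a$, and on its second part because the second coordinate lies on no standard curve but $d_1$. So the surgery relation for $a\x d_1$ reads
\[
\alpha_2=[\beta_2,\gamma]^{\pm1}.
\]

Together with \eqref{eq:commute}, this gives $[\alpha_1,\alpha_2]=1$. But the torus $\alpha\x\alpha$ at $p$ meets $\mathcal L$ only once, on $b\x b$. So the meridian of $b\x b$ is trivial in $G$, and hence so is the push-off of its first factor. This push-off lies in a fiber $\{z_0\}\x\wh D_T$ of $\wh T\x\wh D_T$ that misses $\mathcal L$. We conclude that $\{z_0\}\x\beta$ is trivial in $G$.

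\step{Step 2. The tori over $\wh T$}
In $\wh T\x\wh D_T$, the preimage of $\mathcal L$ consists of tori $c\x a$ and $c\x b$, with $c\subset\wh T$. Let $\mathcal A$ be the union of the curves $c$ that are paired with a copy of $a$. These curves are $u$ and $w$, the curves $c_j,d_j$ in the handles at $q$, and one curve $b$ in a handle at $p$, which comes from $L$. They form part of a geometric symplectic basis of $\wh T$. So $\wh T\setminus\mathcal A$ is connected, and each curve $c$ in $\mathcal A$ has a dual curve $c^*$ that meets $\mathcal A$ only once, on $c$.

The loops $\{z\}\x\beta$ with $z\notin\mathcal A$ miss $\mathcal L$. They are all freely homotopic in the complement of $\mathcal L$, so they are trivial by Step~1. The torus $c^*\x\beta$ now shows that the meridian of $c\x a$ is trivial. This accounts for all the remaining components of $\mathcal L$ except $v\x d_1$ and $v'\x c_1$. In particular, the push-off of the surgery curve $c_1$ of $a\x c_1$ is trivial.

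\step{Step 3. The tori over $\wh P$}
We repeat Step~2 in $\wh P\x\wh D_P$. The curves on $\wh P$ paired with $d_1$ are $v$ and a copy of $a$ in the handle at $q$. They are disjoint and have connected complement. The loops $\{z\}\x\gamma$, for $z$ in this complement, are trivial by the last sentence of Step~2. So the meridian of $v\x d_1$ is trivial, and with it the push-off of $d_1$. The curves paired with $c_1$ are $v'$ and a copy of $a$. The same argument, with $\delta$ in place of $\gamma$, kills the meridian of $v'\x c_1$.

\step{Step 4. Conclusion}
All meridians of $\mathcal L$ are trivial, so $G$ is the quotient of $\pi_1(\wh Y)$ by the surgery curves. These include all the fiber curves. By Proposition~\ref{prop:insert}(b), $G$ is the quotient of $\pi_1(Y)$ by $u$ and $v'$, which is trivial.
\end{proof}

\subsection{Prescribing the canonical class} \

Call a minimal symplectic $4$--manifold $Z$ homeomorphic to $X$ a \emph{seed} if it contains
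\begin{enumerate}[(i)]
\item a Lagrangian torus $L$ with simply connected complement, for which there is a class $L^*$ with $L\cdot L^*=1$ and $K_Z\cdot L^*=0$;
\item a symplectic surface $F$, disjoint from $L$, with $F^2=0$ and $K_Z\cdot F>0$.
\end{enumerate}

\begin{theorem}\label{thm:seed}
Every admissible class on $X$ is realized by a seed.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:admissible} and Freedman's theorem, it suffices to find, for our $e$ and $m$, a seed whose canonical class has divisibility $2e$, and, when $e$ is odd, one with divisibility $e$.

\step{The spin case}
By Proposition~\ref{prop:pi1} and \eqref{eq:model}, the manifold $Z$ is simply connected with $b_2^+=b_2^-=k$. Let $E\subset\wh Y$ be the exterior of the $2h+4$ surgered tori. The surgery curves are linearly independent in $H_1(\wh Y)$, by Proposition~\ref{prop:insert}(b) and because $u,v'$ is a basis of $H_1(Y)$. So the new meridians are linearly independent in $H_1(E)$. The exact sequence of $(Z,E)$ then shows that $H_2(E)\to H_2(Z)$ is onto. The classes $K_Z$ and $K_{\wh Y}$ agree on $E$, so $K_Z$ is divisible by $2e$.

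Standard tori map to zero in $H_2(Y)$. So the class $f^*P$ is orthogonal to every component of $\mathcal L$, and it is represented in $\wh Y\setminus\mathcal L$. The canonical class takes the value $2e$ on it. Hence $K_Z$ has divisibility exactly $2e$. In particular $Z$ is spin, so it is minimal and homeomorphic to $\#_k(S^2\x S^2)$.

The torus $L$ has simply connected complement by Proposition~\ref{prop:pi1}. For $L^*$, take a Lagrangian torus $b\x a$ in the corner at $p$, using new parallel copies. It meets $\mathcal L$ only once, on $L$. For $F$, take $\wh P\x\{z\}$, with $z$ off the standard curves. It is an embedded symplectic surface of genus $e+1$ and square zero, and it misses $\mathcal L$. So $Z$ is a seed.

\step{The non-spin case}
Let $e$ be odd. As in \cite{BaykurSmall}, we change the parity by one more Luttinger surgery. Let $Z'$ be obtained from $Z$ by surgery on $L'$ along $w$, with coefficient $e$. Then $Z'$ is minimal, $Z'\setminus L$ is simply connected by Proposition~\ref{prop:pi1}, and $L$, $L^*$ and $F$ survive in $Z'$. It remains to find the divisibility of $K_{Z'}$.

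The exterior $V$ of $L'$ in $Z$ is simply connected. So the meridian $\mu$ and the push-off $\lambda$ of $w$ bound chains $B_\mu$ and $B_\lambda$ in $V$. Capping $B_\mu$ with the old meridian disk gives a class $B\in H_2(Z)$. Capping $B_\mu+eB_\lambda$ with the new one gives a class $B'\in H_2(Z')$, which generates $H_2(Z')$ together with $H_2(V)$.

Let $\widetilde K\in H^2(V,\partial V)$ be the first Chern class of the canonical bundle relative to the trivialization $\kappa$ of Section~\ref{sec:tori}. Since $\kappa$ extends over both the old and the new neighborhood,
\[
K_{Z'}\cdot B'=K_Z\cdot B+e\,\widetilde K(B_\lambda).
\]
All the surgery curves used to build $Z$ have phase zero. So $\wh\Omega$ extends over $Z$, and its zeros have even multiplicities. Since $w$ has phase $1$, it follows that $\widetilde K(B_\lambda)$ is odd. Thus $K_{Z'}\cdot B'$ is an odd multiple of $e$. On $H_2(V)$, the set of values of $K_{Z'}$ is exactly $2e\Z$, by the spin case. So $K_{Z'}$ has divisibility $e$. As $e$ is odd, $Z'$ is homeomorphic to $\#_k(\CP\,\#\,\CPb)$.
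\end{proof}

\begin{proof}[Proof of Theorem~A]
Let $Z$ be a seed realizing $K$, and let $d$ be the divisibility of $K$. For $j\geq1$, let $Z_j$ be the result of knot surgery along $L$ with a fibered knot of genus $jd$. By Lemma~\ref{lem:knot}, $Z_j$ is a minimal symplectic $4$--manifold homeomorphic to $X$, with canonical class
\[
K_j=K_Z+2jd\,L.
\]
Choose a class $B$ with $K_Z\cdot B=d$. Replacing $B$ by $B-(B\cdot L)L^*$, we may assume that $B\cdot L=0$. Then $K_j\cdot B=d$, so $K_j$ has divisibility $d$. Hence $Z_j$ realizes $K$. A simply connected minimal symplectic $4$--manifold with $b_2^+>1$ is irreducible \cite{Kotschick}.

Applying Lemma~\ref{lem:knot} with the opposite orientation of $L$, we see that $K_Z-2jd\,L$ is also the canonical class of a symplectic form on $Z_j$. By Taubes \cite{Taubes}, both are Seiberg--Witten basic classes. Their difference has divisibility $4jd$. A fixed smooth $4$--manifold with $b_2^+>1$ has finitely many basic classes, so the $Z_j$ fall into infinitely many diffeomorphism types.
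\end{proof}

\subsection{Prescribing the symplectic class} \

We move the given class by isometries until it differs from a known symplectic class by a positive multiple of $L$. A related use of arithmetic groups, based on Ratner's theorems, appears in \cite{EV}.

\begin{proof}[Proof of Theorem~B]
It suffices to prove the quantitative statement. The first statement follows from it by rescaling $\xi$, together with the necessary conditions recalled in the introduction.

Keep the notation of the previous proof, and identify $(H^2(X;\Z),K)$ with $(H^2(Z_j;\Z),K_j)$. By Freedman's theorem, we may replace $\xi$ by its image under any isometry that fixes $K_j$. The class $L$ lies in $M=K_j^\perp$. It is special, because $L^*-2jB$ lies in $M$ and has intersection number $1$ with $L$. So we have a splitting $M=\langle L,L^\vee\rangle\oplus M'$, with first summand $H$.

Inflate the form $\omega$ of the seed along $F$. The torus $L$ stays Lagrangian, and the class becomes $[\omega]+sF$. Both its square and its product with $K_Z$ grow linearly in $s$. Taking $s$ large and rescaling, we get a symplectic form on $Z$, with canonical class $K_Z$ and with $L$ Lagrangian, whose class $\zeta_0$ satisfies
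\[
K_j\cdot\zeta_0=K_Z\cdot\zeta_0=1,\qquad \zeta_0\cdot L=0,\qquad \zeta_0^2<\rho.
\]
Let $U$ be the neighborhood of $\zeta_0$ given by Lemma~\ref{lem:knot}, shrunk so that $\zeta^2<\rho$ for all $\zeta\in U$. Let $\Pi\subset M'\otimes\R$ be a compact fundamental domain for $M'$. Choose $\epsilon>0$ so that
\[
\zeta_0+\eta\,(L^\vee+\Pi)\subset U\qquad\text{for all } 0\leq\eta\leq\epsilon.
\]

Now let $\xi$ satisfy the hypotheses with this $\epsilon$. By Lemma~\ref{lem:small} and Eichler's criterion, we may assume that $\eta:=\xi\cdot L$ lies in $(0,\epsilon]$. The class $\xi-\zeta_0$ is orthogonal to $K_j$, so
\[
\xi=\zeta_0+\eta\,(L^\vee+y)+NL \qquad\text{for some } y\in M'\otimes\R \text{ and } N\in\R.
\]
For $y'\in M'$, the transvection $E_{L,y'}$ replaces $y$ by $y+y'$, and otherwise changes only $N$. So we may assume that $y\in\Pi$. Then $\xi=\zeta+NL$, with $\zeta\in U$ and $\zeta\cdot L=\eta>0$. Moreover $2N\eta=\xi^2-\zeta^2>0$, so $N>0$. By Lemma~\ref{lem:knot}, $\xi$ is the class of a symplectic form on $Z_j$ with canonical class $K_j$.
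\end{proof}

\subsection{Further results and remarks} \

The smooth structures above depend on $K$. This dependence can be almost entirely removed, using the idea of McMullen--Taubes \cite{MT} and Smith \cite{Smith} of perturbing Lagrangian tori in different directions.

\begin{add}\label{add:universal}
Let $k\geq3$ be odd. If $X$ is non-spin, the manifolds in Theorems~A and~B can be chosen independently of $K$. If $X$ is spin, they can be chosen to depend only on whether $K$ is divisible by $4$.
\end{add}

\begin{proof}
Let $e$ be the largest parameter that Lemma~\ref{lem:admissible} allows for $X$. The classes to be realized on one manifold have parameters $e_1,\dots,e_r$ that divide $e$ and have the same parity. We may assume that $e\geq2$ and, repeating an $e_i$ if necessary, that $r\geq2$. Let $Z$ be the seed of Theorem~\ref{thm:seed} for $e$, and let $d$ be the divisibility of $K_Z$.

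As $e\geq2$, the torus $T$ has a self-intersection $p'\neq p$, whose corner misses $\mathcal L$. In this corner, the Lagrangian tori $c\x b$, with $c$ any non-separating curve, represent all primitive vectors of $S=\langle a\x b,\ b\x b\rangle\cong\Z^2$. Finitely many of them can be made disjoint by using different copies of $b$. Together with $b\x a$ and $a\x a$, the group $S$ spans a summand $H\oplus H$ orthogonal to $K_Z$, $L$ and $L^*$. So for $s=(s',s'')\in S$, the class $K_Z+2s$ has divisibility $\gcd(d,2s',2s'')$.

Choose points $s_i\equiv(e_i,0)$ modulo $2e$ near consecutive vertices of a very large regular $2r$--gon centered at the origin. Then $\pm s_1,\dots,\pm s_r$ are the vertices of a convex polygon. Its edge vectors are even, so they have the form $\pm2g_iL_i$, for disjoint tori $L_i$ as above and integers $g_i\geq1$. The polygon is the Minkowski sum of the segments $[-g_iL_i,g_iL_i]$. Let $Z^*$ be obtained from $Z$ by knot surgery along each $L_i$ with a fibered knot of genus $g_i$, identifying the meridian of the knot with the push-off of the second factor $b$.

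Step~1 of Proposition~\ref{prop:pi1} is unaffected by the new tori. In Step~2, they add curves to $\mathcal A$ in only one of the two handles of $\wh T$ at $p'$. The loops $\{z\}\x\beta$ over the other handle are therefore still trivial, and these include the meridians of the knots. So the knot groups die in $\pi_1(Z^*\setminus L)$, and with them the meridians of the $L_i$. Hence $Z^*\setminus L$ is simply connected, as $Z\setminus L$ is.

Fix a vertex $s_n$. Take a real class $\psi$ with $\psi\cdot L=0$ whose maximum on the polygon is attained only at $s_n$. Then $s_n=\sum\operatorname{sign}(\psi\cdot L_i)\,g_iL_i$. Perturb the symplectic form of $Z$ in the direction $\psi$, as in Lemma~\ref{lem:knot}, so that the $L_i$ become symplectic while $L$ stays Lagrangian and $F$ stays symplectic. The knot surgeries are now symplectic sums, and they make $Z^*$ a seed with canonical class $K_Z+2s_n$. This class has divisibility $2e_n$ in the spin case and $e_n$ in the non-spin case. The smooth pair $(Z^*,L)$ does not depend on $n$. The proofs of Theorems~A and~B, applied with knots whose genus is a multiple of $2e$, now give the result.
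\end{proof}

\begin{remark}\label{rk:open}
The complete statement one would like is that \emph{every} pair $(K,\xi)$ with $K$ admissible, $\xi^2>0$ and $K\cdot\xi>0$ is realized. Theorem~B proves this outside a countable union of planes, and for many classes within those planes. It leaves open, for example, the integral classes $\xi$ with $K\cdot\xi=1$. These seem to call for a different construction, since the canonical class of our model is represented by a reducible symplectic curve with multiple components.
\end{remark}

\end{document}
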